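\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Int}{\mathrm{int}}

\begin{document}

\title[Listing Heegaard splittings]{A short proof that the Heegaard splittings of an atoroidal 3-manifold can be listed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Li's theorem that an algorithm lists the Heegaard splittings of any given genus of a closed orientable irreducible atoroidal 3-manifold. The proof reduces the problem to listing incompressible surfaces with prescribed boundary, up to Dehn twists along tori.
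\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{Sintro}

A surface in a closed orientable 3-manifold $M$ is a Heegaard surface if it divides $M$ into two handlebodies, and the least genus of such a surface is the Heegaard genus of $M$. Suppose $M$ is irreducible and atoroidal, where atoroidal means that $M$ contains no embedded incompressible torus. Then $M$ has finitely many Heegaard surfaces of each genus, up to isotopy. This was proved by Johannson \cite{Jo} for Haken manifolds and by Li \cite{Li1} in general. Li later made the result effective, and our purpose is to give a simpler proof of his theorem.

\begin{theorem}[\cite{Li2}]\label{Tmain}
There is an algorithm that takes a closed orientable irreducible atoroidal 3-manifold $M$ and an integer $g$, and returns finitely many genus $g$ Heegaard surfaces of $M$ such that every genus $g$ Heegaard surface is isotopic to one of them.
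\end{theorem}

As in \cite{Li2}, an isotopy class may appear more than once. Prime decompositions can be computed \cite{JT} and Heegaard genus is additive \cite{H2}, so the theorem has the following consequence.

\begin{corollary}[\cite{Li2}]
The Heegaard genus of a closed orientable atoroidal 3-manifold is computable.
\end{corollary}

The essential case is that of a strongly irreducible Heegaard surface $S$. Such a surface can be made almost normal \cite{R,St}, and the difficulty is that it may have normal tori as summands with large coefficients. Li \cite{Li2} meets this difficulty with 0-efficient triangulations, almost Heegaard surfaces, and a long analysis that removes the triple points among the tori and engulfs them in solid tori. Jaco and Rubinstein announced an approach through 1-efficient triangulations, see \cite{JR}. Other arguments exclude the tori by hyperbolic geometry. Lackenby \cite{La1} treats simple manifolds with non-empty boundary using angle structures. Colding and Gabai \cite{CoG} treat non-Haken hyperbolic manifolds using minimal surfaces of index at most one; for these manifolds they also bound the genus of an irreducible splitting and, with Ketover \cite{CGK}, remove the repetitions.

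We never write $S$ as a sum. One side of $S$ consists of a submanifold $G$, taken from a finite list, and an $I$-bundle over a surface $Z$ in the complement of $G$. The main observation, proved in section~\ref{Smodel}, is that if the side is chosen correctly then $Z$ can be made \emph{incompressible} in the complement of $G$. The only cost is to discard some components of $G$ and to make a bounded number of holes in $Z$. Since $G$, $Z$ and the holes determine $S$, it remains to list incompressible surfaces with given boundary. It is enough to do so up to Dehn twists along tori, because every such twist is isotopic to the identity in $M$. This is done in sections~\ref{Sleast} and~\ref{Scut}, one torus at a time. Sections~\ref{Sproof} and~\ref{SHaken} assemble the algorithm. The argument works with any triangulation, uses neither geometrization nor minimal surfaces, and needs no separate treatment of Seifert fiber spaces.

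Several ingredients are borrowed. The division into a bounded part and an $I$-bundle goes back to Kneser \cite{Kn}, and Schleimer \cite{Sc} applied it to the sides of an almost normal Heegaard surface. The moves in Lemma~\ref{Lcompress} are related to Lackenby's simplification of parallelity bundles \cite{La2}, and Case 1 of that lemma uses an observation about annuli that also appears in \cite{Li2}. Section~\ref{Sleast} adapts the disk exchanges of Jaco and Oertel \cite{JO}, as well as Li's removal of $D^2\times I$ regions and unwinding of spirals \cite{Li2}.

\begin{notation}
We work in the PL category. All 3-manifolds are compact and orientable and are given by simplicial triangulations, and $M$ is always as in Theorem~\ref{Tmain}. We write $|Y|$ for the number of components of $Y$, and $X|Z$ for $X$ cut open along $Z$. A quantity is \textbf{bounded} if an upper bound for it can be computed from the data at hand. To \textbf{list} a family of objects up to some relation is to compute a finite set that contains a representative of each of them. The set may contain other objects too; these are discarded at the end.
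\end{notation}

\section{Incompressible surfaces and Dehn twists}\label{Spre}

Surfaces are compact and may be disconnected or one-sided. A properly embedded surface $Z\subset X$ is \textbf{incompressible} if it has no sphere component and, for every disk $D\subset\Int(X)$ with $D\cap Z=\partial D$, the curve $\partial D$ bounds a disk in $Z$. We measure the topology of $Z$ by
\[
e(Z)=\sum_i\bigl(2-\chi(Z_i)\bigr),
\]
where the $Z_i$ are the components of $Z$. Every component other than a sphere contributes at least $1$.

We use two standard consequences of the innermost disk argument. Let $Z\subset X$ be incompressible. First, if $X|Z$ is irreducible then so is $X$. Second, no component of $Z$ lies in a ball in $\Int(X)$. Hence, if $X$ is irreducible and $D$ is as above, then $D$ and the disk in $Z$ bounded by $\partial D$ together bound a ball whose interior misses $Z$.

We also use Kneser's counting argument \cite{Kn,H2}. If a surface meets the cells of a given cell decomposition in disks of boundedly many normal types, then all but boundedly many of the regions into which it cuts the cells are products. Its components therefore fall into boundedly many families of parallel copies.

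\begin{definition}
Let $T\times I\subset\Int(X)$, where $T=\mathbb{R}^2/\mathbb{Z}^2$, and let $v\in\mathbb{Z}^2$. The map $(x,t)\mapsto(x+tv,t)$, extended by the identity, is a \textbf{twist} along $T$. Two surfaces are \textbf{equivalent in $X$} if one is carried to the other by a sequence of twists and isotopies fixing $\partial X$.
\end{definition}

An equivalence in a submanifold of $X$ extends by the identity to an equivalence in $X$.

\begin{lemma}\label{Ltwist}
Surfaces that are equivalent in $M$ are isotopic.
\end{lemma}
\begin{proof}
A torus $T\subset M$ is compressible and $M$ is irreducible, so $T$ bounds a solid torus or lies in a ball. In the first case a twist along $T$ is undone by rotating the solid torus. In the second it is supported in a ball, and Alexander's trick applies.
\end{proof}

\begin{lemma}\label{Lbundle}
Let $W$ be a circle bundle over a connected surface $\Sigma$. The properly embedded surfaces in $W$ that are unions of fibers, have a given boundary and have at most $n$ components can be listed up to equivalence in $W$.
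\end{lemma}
\begin{proof}
Such a surface lies over a 1-manifold $\lambda\subset\Sigma$. Up to a homeomorphism fixing $\partial\Sigma$, $\lambda$ is determined by the surface $\Sigma|\lambda$ and its gluing pattern. By the classification of surfaces, we can list the possibilities. Dehn twists generate a subgroup of index at most two in the mapping class group of $\Sigma$ relative to $\partial\Sigma$, and the other coset, if there is one, is represented by a crosscap slide; see \cite{Lk1,Lk2} and \cite[Section 2]{KO}. So we can list the $\lambda$ up to Dehn twists and isotopies fixing $\partial\Sigma$. These lift to twists and isotopies of $W$.
\end{proof}

\section{$I$-bundles in a strongly irreducible Heegaard splitting}\label{Smodel}

In this section $P$ is a connected irreducible 3-manifold other than a ball, and $P=H\cup_SH'$ is a Heegaard splitting into compression bodies, of genus between $1$ and $g$. A \textbf{meridian} of $H$ is an essential simple closed curve in $S$ that bounds a disk in $H$. We suppose that $S$ is \textbf{strongly irreducible}, that is, every meridian of $H$ meets every meridian of $H'$.

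\begin{theorem}[Rubinstein \cite{R}, Stocking \cite{St}]\label{TRS}
After an isotopy, $S$ meets the tetrahedra of $P$ in normal triangles and quadrilaterals, apart from at most one piece. This piece is an octagon or a pair of normal disks joined by a tube parallel to an edge.
\end{theorem}

\begin{definition}\label{Dmodel}
Let $G$ be a compact 3-dimensional submanifold of $P$, possibly empty. Let $Z$ be a surface without sphere components, properly embedded in $X=\overline{P-G}$, with $\partial Z\subset G$. Let $Z^\circ$ be obtained from $Z$ by removing finitely many open disks, called \textbf{holes}. Write $\nu(Z)$ for an $I$-bundle neighborhood of $Z$ in $X$, and $\nu(Z^\circ)$ for its restriction to $Z^\circ$. We call $(G,Z,Z^\circ)$ a \textbf{model} for $H$ if, after an isotopy of $S$,
\[
H=G\cup\nu(Z^\circ).
\]
The model is \textbf{good} if no meridian of $H$ lies in the horizontal boundary (the $\partial I$-bundle) of $\nu(Z^\circ)$.
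\end{definition}

\begin{lemma}\label{Lgood}
One side of $S$ has a good model with no holes, in which $e(Z)$ is bounded and $(G,\partial Z)$ belongs to a finite list computed from $P$.
\end{lemma}
\begin{proof}
Put $S$ in the position of Theorem~\ref{TRS}. It cuts the tetrahedra into closed regions. A \emph{product region} is one that lies between two normal disks of the same type. The number of other regions is bounded, and the $I$-fibrations of the product regions can be chosen to agree along the faces.

Let $K$ be a union of boundedly many regions of $H$ that includes all the non-product regions of $H$, and let $G$ be a regular neighborhood of $K$ in $H$. Then $\overline{H-G}$ is an $I$-bundle over its middle surface $Z$, attached to $G$ along annuli, so we have a model with no holes. The surface $Z$ has no closed component, since otherwise $H$ would be a twisted $I$-bundle over a closed surface. The pair $(G,\partial Z)$ is determined up to isotopy by $K$ and the regions that meet $K$. These involve boundedly many pieces of $S$, and they are determined by the types of those pieces and the order of their corners along the edges. So we can list the pairs $(G,\partial Z)$. The horizontal boundary of $\nu(Z)$ is a subsurface of $S$ with boundedly many boundary curves, so $e(Z)$ is bounded.

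We apply this construction to both sides. Let $K'$ be the union of the non-product regions of $H'$. Let $K$ be the union of the non-product regions of $H$ and the regions of $H$ that meet $K'$. We obtain models $(G',Z',Z')$ for $H'$ and $(G,Z,Z)$ for $H$, and we may assume that $G'\cap S\subset G$. We show that if the first is not good, then the second is.

Let $\Delta\subset H'$ be a disk whose boundary is a meridian in the interior of the horizontal boundary of $\nu(Z')$. Make $\Delta$ transverse to the annuli $G'\cap\nu(Z')$, and let $\Delta_0$ be the component of $\Delta\cap\nu(Z')$ that contains $\partial\Delta$. The other boundary curves of $\Delta_0$ lie in these annuli. The $I$-bundle is trivial over each boundary curve of the planar surface $\Delta_0$, and hence over $\Delta_0$. So we can homotope $\Delta_0$ along the fibers into $S$, fixing $\partial\Delta$. Since $\partial\Delta$ is essential in $S$, some other curve of $\partial\Delta_0$ is sent to an essential loop. Thus a boundary curve $\mu$ of one of the annuli is essential in $S$ and null-homotopic in $H'$. By Dehn's lemma, $\mu$ is a meridian of $H'$.

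Now $\mu\subset G$, so any curve in the horizontal boundary of $\nu(Z)$ can be pushed off $\mu$. By strong irreducibility, no such curve is a meridian of $H$.
\end{proof}

\begin{lemma}\label{Lcompress}
Let $(G,Z,Z^\circ)$ be a good model for $H$, and suppose $Z$ is compressible in $\overline{P-G}$. Then $H$ has a good model $(G_1,Z_1,Z_1^\circ)$ with at most one more hole, such that $G_1$ is a union of components of $G$, $\partial Z_1\subset\partial Z$, and $e(Z_1)<e(Z)$.
\end{lemma}
\begin{proof}
Let $D$ be a compressing disk whose boundary $c$ misses the holes. Let $A\subset H$ be the annulus of $I$-fibers over $c$, with boundary $c_+\cup c_-$. We may assume that $D$ is the union of half of $A$ and a disk $D_+\subset H'$ bounded by $c_+$. In each of the cases below, $A$ divides $H$ into two parts $U$ and $H_0$, with $U$ disjoint from $\partial P$.

\vspace{8pt}
\noindent
\emph{Case 1}. The curve $c_+$ is essential in $S$.

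Then $c_+$ is a meridian of $H'$, so it does not bound a disk in $H$, and $A$ is incompressible in $H$. Both curves of $\partial A$ lie in $S$, so $A$ is $\partial$-compressible in the compression body $H$. A $\partial$-compression turns $A$ into a disk disjoint from $c_+$, and this disk is inessential by strong irreducibility. Hence $A$ is parallel into $S$ across a solid torus $U$, and $H$ is isotopic to $H_0=\overline{H-U}$.

\vspace{8pt}
Now suppose that $c_+$ bounds a disk $E_+\subset S$. Then $c_-$ is null-homotopic in $H$. Since the model is good, $c_-$ bounds a disk $E_-\subset S$.

\vspace{8pt}
\noindent
\emph{Case 2}. The disks $E_+$ and $E_-$ are nested.

Let $E$ be the smaller one. The disk $A\cup E$, with $E$ pushed slightly into $H$, has the same boundary as the larger one. It therefore cuts off a ball $Q$ from $H$. This ball contains the collar $E\times I$ through which $E$ was pushed. Let $U=\overline{Q-(E\times I)}$. Then $H_0$ is obtained from $\overline{H-Q}$ by attaching the ball $E\times I$ along a disk, so again $H$ is isotopic to $H_0$.

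\vspace{8pt}
\noindent
\emph{Case 3}. The disks $E_+$ and $E_-$ are disjoint.

The sphere $E_+\cup A\cup E_-$ bounds a ball $U\subset H$, which is a 2-handle attached to $H_0$ along $A$. The sphere $E_+\cup D_+$ bounds a ball in $H'$. Moving the 2-handle across this ball, we see that $H$ is isotopic to the union of $H_0$ and a 2-handle with core $D$.

\vspace{8pt}
In every case, let $G_1=G\cap H_0$, and let $Z_1$ be obtained from $Z^\circ\cap H_0$ by filling in its holes and attaching $D$ along $c$. We keep these holes, and in Cases 1 and 2 we make one new hole in $D$. By the descriptions above, this is a model for $H$.

As $A$ separates $H$, the curve $c$ separates its component of $Z$. Compression along $D$ divides this component into two surfaces, neither a sphere, and does not change $e$. One of the two has been discarded, so $e(Z_1)<e(Z)$.

Finally, any curve in the new horizontal boundary can be isotoped off the part over $D$, into the old horizontal boundary. In each case it is essential in the new Heegaard surface only if it is essential in $S$, and it bounds a disk in the new compression body only if it bounds one in $H$. So the new model is good.
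\end{proof}

\begin{corollary}\label{Cmodel}
One side of $S$ has a model in which $(G,\partial Z)$ belongs to a finite list computed from $P$, both $e(Z)$ and the number of holes are bounded, and $Z$ is incompressible in $X=\overline{P-G}$. Moreover, $X$ is irreducible, and if $P$ is closed then $X|Z$ is a union of handlebodies.
\end{corollary}
\begin{proof}
Start from Lemma~\ref{Lgood} and apply Lemma~\ref{Lcompress} as often as possible. The manifold $X|Z$ is obtained from the other side of $S$ by cutting along one disk for each hole. So it is irreducible, and it is a union of handlebodies if $P$ is closed. Since $Z$ is incompressible, $X$ is irreducible.
\end{proof}

\section{Least weight surfaces carried by a branched surface}\label{Sleast}

In this section and the next, we fix a connected irreducible 3-manifold $X$, a closed 1-manifold $\gamma\subset\partial X$, possibly empty, and an integer $n$. We call a surface $Z\subset X$ \textbf{admissible} if it is incompressible, has no torus component, and satisfies $\partial Z=\gamma$ and $e(Z)\le n$. If $X$ is closed, we also require $X|Z$ to be a union of handlebodies. Our goal is the following.

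\begin{theorem}\label{Tinc}
The admissible surfaces can be listed up to equivalence in $X$.
\end{theorem}

Finiteness theorems of this kind go back to Haken. We give a proof because we need an effective statement that allows one-sided surfaces and toroidal $X$.

We may assume that each curve of $\gamma$ meets the edges of the triangulation, and does so transversely. The \textbf{weight} $w(Z)$ is the number of points in which $Z$ meets the edges. Let $Z$ be admissible and of least weight in its equivalence class. After the usual normalization, with $\partial Z$ fixed, $Z$ meets the faces in arcs and the tetrahedra in disks, and none of these disks meets an interior edge twice. The disks that miss $\partial X$ are normal triangles and quadrilaterals. The others are bounded in number and in the length of their boundaries.

Following Floyd and Oertel \cite{FO}, we identify parallel disks and arcs that miss $\partial X$, and we identify all the points on each interior edge. This gives a branched surface $B$ that carries $Z$, and we can list the possibilities for $B$. So we fix $B$, and let $N$ be its $I$-fibered neighborhood. Each interior edge that meets $N$ does so in a fiber. In an interior face, $N$ is a neighborhood of a train track whose branches merge as they approach the interior edges.

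A surface in $N$ is \textbf{horizontal} if it is transverse to the fibers. An annulus is \textbf{vertical} if it is a union of subarcs of fibers, and an isotopy is vertical if it preserves each fiber. A horizontal surface with boundary $\gamma$ is determined up to vertical isotopy by its \textbf{vector}, which records the number of sheets over each sector of $B$. The weight is a linear function of the vector.

\begin{definition}
An admissible horizontal surface $Z\subset N$ is \textbf{minimal} if it has least weight in its equivalence class, and its vector is lexicographically least among the equivalent horizontal surfaces of that weight.
\end{definition}

It suffices to list the minimal surfaces. For the rest of this section, $Z$ is minimal.

\begin{lemma}\label{Ldisk}
Let $A\subset\Int(N)$ be a vertical annulus with $\partial A=c_0\cup c_1\subset Z$. If $c_0$ bounds a disk $D_0\subset Z$, then $c_1$ bounds a disk $D_1\subset Z$, and $D_0\cup A\cup D_1$ bounds a product $D^2\times I\subset N$ whose $I$-factor is vertical.
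\end{lemma}
\begin{proof}
The surface $Z$ cuts $A$ into vertical annuli, which we can treat in turn. So we assume that $A\cap Z=\partial A$, and that $A$ is in general position with respect to the triangulation. After exchanging the indices if necessary, we also assume that $c_1\not\subset D_0$.

Push the disk $A\cup D_0$ slightly off $D_0$ to get a disk $D$ with $D\cap Z=\partial D=c_1$. Then $c_1$ bounds a disk $D_1\subset Z$, and $D\cup D_1$ bounds a ball whose interior misses $Z$. Hence
\[
Z'=(Z-D_1)\cup D
\]
is isotopic to $Z$. If $D_0$ and $D_1$ leave $A$ on the same side, then $Z'$ becomes horizontal when we tilt $A$ slightly.

\vspace{8pt}
\noindent
\emph{Claim}. The disks $D_0$ and $D_1$ are disjoint.
\begin{proof}[Proof of the Claim]
Otherwise $D_0\subset D_1$. Let $L$ be the annulus $D_1-\Int(D_0)$, so that $w(Z')=w(Z)-w(L)$. Then $w(L)=0$ and $Z'$ has least weight. If the two disks leave $A$ on the same side, then $Z'$ has a smaller vector than $Z$, which is impossible. So $L$ leaves $A$ on one side along both $c_0$ and $c_1$, while $D_0$ and $Z-D_1$ leave it on the other.

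The annulus $A$ meets a face, for otherwise $c_0$ and $c_1$ would lie in different disks of $Z$ in one tetrahedron, and $D_0$ and $D_1$ would be disjoint. Follow the train track in this face from $A$ towards an interior edge, and let $a$ be an arc of $A$ in the last fiber that meets $A$. Two arcs of $Z$ run side by side from $\partial a$ to the edge without meeting $\partial A$ again. They do not lie in $L$, since $w(L)=0$. So they lie in $D_0$ and $Z-D_1$, and together with $a$ they give an arc of $Z'$ in the face with adjacent endpoints on one interior edge. Pushing this arc across the edge reduces $w(Z')$, a contradiction.
\end{proof}

It follows that $D_0\cup A\cup D_1$ bounds a ball $E$ whose interior misses $Z$. In particular, both disks leave $A$ on the side where $E$ lies. Pushing $D_1$ or $D_0$ across $E$ gives horizontal surfaces isotopic to $Z$, with vectors $z+\delta$ and $z-\delta$, where $z$ is the vector of $Z$. By minimality, $\delta$ has weight zero, and then $\delta=0$.

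So $Z'$ is vertically isotopic to $Z$, and the mod 2 cycle $Z+Z'$ bounds a 3-chain in $N$. It also bounds $E$, less a thin layer in $N$ along $D_0$. The sum of these two chains is a mod 2 3-cycle in $X$. Hence either $E\subset N$, or $X$ is closed and $X-E\subset N$. In the second case, the fibers of $N$ outside $E$ and a product structure on $E$ make $X|Z$ an $I$-bundle over a closed surface, and so $Z$ is not admissible. Thus $E\subset N$, and the fibers make $E$ an $I$-bundle with horizontal boundary $D_0\cup D_1$.
\end{proof}

We will cut $Z$ along tori repeatedly, so we need to work with subsurfaces of $Z$.

\begin{definition}\label{Dpiece}
A \textbf{collar} is a product $T\times I\subset\Int(N)$, where $T$ is a horizontal torus and the $I$-factor is vertical. Let $V$ be a union of disjoint collars, possibly empty, no two of whose tori are vertically isotopic. Put $X_V=X-\Int(V)$ and $N_V=N-\Int(V)$. A \textbf{$V$-piece} of $Z$ is a subsurface $Y\subset Z$, properly embedded in $X_V$ and transverse to $\partial V$, such that no curve of $Y\cap\partial V$ bounds a disk in $Z$. Near each such curve, $Y$ projects along the fibers to one side of the curve in $\partial V$. The \textbf{boundary data} $\beta$ of $Y$ consist of $\partial Y$ and these sides.
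\end{definition}

Given $V$ and $\beta$, triangulate $B$ finely, with the branch locus and the projection of $\beta$ in the 1-skeleton. Then $N_V$ is a union of prisms over the triangles. A horizontal surface in $N_V$ with boundary data $\beta$ is determined, up to a vertical isotopy fixing $V$, by the number of its sheets in each prism. The possible numbers are the non-negative integer solutions of a finite system of linear equations and inequalities. The system says that the sheets match across the sides of the prisms, except for those that end on $\beta$. Closed surfaces solve the associated homogeneous system. As usual, addition of solutions corresponds to the cutting and pasting that keeps surfaces horizontal.

We say that two transverse horizontal surfaces $F$ and $T$ in $N_V$ are in \textbf{reduced position} if no vertical isotopy of $F$ in $N_V$ removes a curve of $F\cap T$ and leaves the other curves unchanged.

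\begin{lemma}\label{Lsum}
Let $Y=F+kT$ be a $V$-piece of $Z$, where $k\ge1$ and $T$ is closed, connected and two-sided. Suppose $F$ and $T$ are in reduced position. Then
\begin{enumerate}
\item $T$ is a torus and the curves of $F\cap T$ are essential in $T$;
\item for a thin collar $T\times I$, no curve of $F\cap(T\times\partial I)$ bounds a disk in $Z$;
\item $k\le2|F\cap T|$.
\end{enumerate}
Here $Z$ has been moved by a vertical isotopy fixing $V$, so that $Y$ is obtained by cutting and pasting $F$ and $k$ copies of $T$ inside $T\times I$.
\end{lemma}
\begin{proof}
For each curve $c$ of $F\cap T$, the vertical annulus $c\times I$ meets $Y$ in $k+1$ curves, which we call \emph{traces}. The traces cut $Y$ into \emph{patches}, namely one copy of each component of $F-T$ and $k$ copies of each component of $T-F$. On each side of $c\times I$, one trace is adjacent to a patch from $F$ and the others to patches from $T$.

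Suppose some trace bounds a disk in $Z$. Choose such a disk of least area, where area is pulled back from $B$, and let its boundary lie over $c$. By Lemma~\ref{Ldisk}, all the traces over $c$ bound parallel disks, which have the same area. These disks lie in $Y$, because $Y$ is a $V$-piece, and by our choice they contain no other traces. So they are patches. Thus $c$ bounds a disk in $F$ and a disk in $T$, with a vertically fibered product between them. Neither $V$ nor any other sheet of $F$ or $T$ enters this product, since it would have to cross the vertical boundary. So we can remove $c$, contrary to hypothesis. Hence no trace bounds a disk in $Z$, which proves (2).

In particular, no component of $T-F$ is a disk. If $T$ were a sphere, it would miss $F$ and give a sphere component of $Z$. If $T$ is a torus, the curves of $F\cap T$ are therefore essential in $T$. Parts (1) and (3) are asserted, and will be used, only when $\chi(T)\ge0$; we assume this from now on. Then (1) is proved.

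Let $m=|F\cap T|$. Write $T=S^1\times S^1$ so that $Y\cap(T\times I)=\lambda\times S^1$, where $\lambda$ is a 1-manifold in the annulus $S^1\times I$ transverse to the $I$-fibers. As $Z$ has no torus component, $\lambda$ consists of $m$ arcs. It meets each $I$-fiber at least $k$ times. If $k>2m$, one of the arcs meets a fiber three times, and so spirals twice around the annulus. Its two turns are the top and bottom of a rectangle $R$ with vertical sides. The surface $Z$ meets $R\times S^1$ in $d+1\ge2$ parallel annuli, each running once around $T$. A twist along $T$ unwinds this spiral by one turn. The result is a horizontal surface whose vector is that of $Z$ minus $d$ times that of $T$. This contradicts minimality and proves (3).
\end{proof}

\noindent
As the proof indicates, Lemma~\ref{Lsum} carries the standing hypothesis $\chi(T)\ge0$. Summands with $\chi(T)<0$ are controlled by the Euler characteristic alone.

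\section{Cutting along horizontal tori}\label{Scut}

Theorem~\ref{Tinc} is the case $V=\emptyset$, $\beta=\gamma$ of the next proposition.

\begin{proposition}\label{Ppiece}
Given $V$ and $\beta$, the $V$-pieces of minimal surfaces with boundary data $\beta$ can be listed up to equivalence in $X_V$.
\end{proposition}
\begin{proof}
By Kneser's argument, $|V|$ is bounded in terms of $N$. We use downward induction on $|V|$. Let $Y$ be a $V$-piece of a minimal surface $Z$, with boundary data $\beta$. As in \cite{H1}, we compute the fundamental solutions of the linear system and write
\[
Y=F_0+\sum_i k_iT_i,
\]
where $F_0$ belongs to a known finite set and the $T_i$ are known closed connected surfaces. We replace each one-sided $T_i$ by the two-sided surface $2T_i$, adding any remainder to $F_0$. By Lemma~\ref{Lsum}, no sphere has a positive coefficient. Since $Y$ is a subsurface of $Z$ with $|\beta|$ boundary curves, $-\chi(Y)$ is bounded. So the coefficients of the $T_i$ with $\chi(T_i)<0$ are bounded, and we add these terms to $F_0$ as well. Now every $T_i$ is a torus.

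Let $k$ be the largest coefficient and $T$ the corresponding torus. There are finitely many sums with $k\le2|\beta|$, and we put them all on our list. So suppose $k>2|\beta|$, and write $Y=F+kT$.

\vspace{8pt}
\noindent
\emph{Claim 1}. The torus $T$ is not vertically isotopic in $N$ to a torus of $V$.
\begin{proof}[Proof of Claim 1]
Otherwise the two tori bound a product in $N$, which contains no other component of $V$. We can then move $T$ vertically in $N_V$ until it is so close to $\partial V$ that it meets $F$ in at most $|\beta|$ curves. After passing to a reduced position, Lemma~\ref{Lsum} gives $k\le2|\beta|$.
\end{proof}

Thus $V'=V\cup(T\times I)$ is again as in Definition~\ref{Dpiece}. If $|V|$ is as large as possible, this cannot happen and our list is already complete. This starts the induction.

Choose linear coordinates on the fibers over the vertices of $B$, so that the prisms of $N_V$ become convex cells. A horizontal surface can be \emph{flattened} by keeping its points over the vertices and replacing each sheet by a flat triangle. Fix a flat position of $T$. Among the flat positions of $F$ in general position with $T$, choose one that meets the edges of $T$ in the fewest points. Removing a curve of $F\cap T$ would reduce this number, and flattening again would not increase it. So the position is reduced, and Lemma~\ref{Lsum} applies. The curves of $F\cap T$ consist of straight segments in the triangles of $T$.

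\vspace{8pt}
\noindent
\emph{Claim 2}. Each curve of $F\cap T$ has boundedly many segments.
\begin{proof}[Proof of Claim 2]
A sheet of $F$ meets a triangle of $T$ in at most one segment. Since $k$ is the largest coefficient, there are at most $Ck$ segments in all, where $C$ is bounded. There are at least $k/2$ curves, so one of them, $c$, has at most $2C$ segments. It cuts the edges of $T$ into boundedly many subarcs.

The sheets of $F$ are flat and disjoint, so those that cross a given edge of $T$ all cross it in the same direction, upward or downward. Any other curve $c'$ of $F\cap T$ separates the annulus $T-c$. Near $c'$, the surface $F$ lies above $T$ on one side and below $T$ on the other. Two consecutive crossings of $c'$ with one subarc would therefore have opposite directions. So $c'$ meets each subarc at most once.
\end{proof}

Let $Y^*=Y\cap X_{V'}=F\cap X_{V'}$. We call a component of $Y^*$ a \emph{band} if it is an annulus with both boundary curves in $T\times\partial I$. No curve of $\partial Y^*-\gamma$ bounds a disk in $Z$, and $e(Z)\le n$. Hence the components of $Y^*$ that are not annuli have boundedly many boundary curves in all. At most $|\beta|$ annuli fail to be bands. So the union $Y_0$ of the components that are not bands has boundedly many boundary curves.

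The collar $T\times I$ cuts the prisms into boundedly many convex cells, and $Y^*$ meets these in flat polygons. By Kneser's argument, the bands fall into boundedly many parallel families. Let $Y'$ be the union of $Y_0$ and one band from each family. By Lemma~\ref{Lsum}, $Y'$ is a $V'$-piece of $Z$. It has boundedly many boundary curves. So by Claim 2 its boundary data $\beta'$ consist of $\beta$ and boundedly many segments, with a choice of side for each curve. We can thus list the pairs $(V',\beta')$, up to an isotopy that sends fibers to fibers and preserves $V$, $\beta$ and the prisms. By induction, we can list the surfaces $Y'$ up to equivalence in $X_{V'}$.

It remains to recover $Y$ from $Y'$. Apply the equivalence to all of $Y$, so that $Y'$ is a surface on this last list. Let $W$ be the union of $T\times I$ and thin product neighborhoods of the bands of $Y'$. The torus $T$ is fibered by circles parallel to $F\cap T$, and this fibration extends over the bands. So $W$ is a circle bundle, and it is constructed from $Y'$ alone. After an isotopy that moves each family of bands close to its representative, we have
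\[
Y=Y_0\cup(Y\cap W).
\]
Here $Y\cap W$ is a union of circle fibers with boundary $Y_0\cap(T\times\partial I)$, and it has at most $n$ closed components. By Lemma~\ref{Lbundle}, we can list the possibilities for $Y\cap W$ up to equivalence in $W$. We add the resulting surfaces to our list, for all choices of $T$, $\beta'$ and $Y'$.
\end{proof}

Note that this procedure terminates on every input. The topological hypotheses are used only to show that its output is complete, so they never have to be tested.

\section{Proof of the main theorem}\label{Sproof}

\begin{proposition}\label{Pstrong}
Let $P$ be $M$, or a component of $M$ cut along a closed two-sided incompressible surface. The strongly irreducible Heegaard surfaces of $P$ of genus between $1$ and $g$ can be listed up to equivalence in $P$.
\end{proposition}
\begin{proof}
Let $S$ be such a surface, and take the model given by Corollary~\ref{Cmodel}. If $Z$ has a closed component, then $G=\emptyset$, because the sides of $S$ are connected. In that case $Z$ is incompressible in $P$, hence in $M$, and so it is not a torus. Thus the part of $Z$ in each component of $X=\overline{P-G}$ is admissible, for a bounded $n$.

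For each pair $(G,\partial Z)$ of Corollary~\ref{Cmodel}, Theorem~\ref{Tinc} lists the surfaces $Z$ up to equivalence in $X$. For each of these, and each distribution of a bounded number of holes among its components, we record the frontier of $G\cup\nu(Z^\circ)$ in $P$. One of the recorded surfaces is equivalent to $S$ in $P$.
\end{proof}

We now prove Theorem~\ref{Tmain}. Every Heegaard surface is obtained from an unstabilized one by stabilizations, and stabilization is well defined up to isotopy. So it suffices to list the unstabilized Heegaard surfaces of genus at most $g$. Indeed, handlebodies and compression bodies can be recognized algorithmically (see \cite{JT} and \cite[Section 5]{La1}). We can therefore keep only the entries that are Heegaard surfaces of genus at most $g$, and stabilize these to genus $g$.

By Waldhausen's theorem \cite{W}, an unstabilized splitting of the irreducible manifold $M$ is irreducible, unless it is the genus zero splitting of $S^3$. To cover that splitting, we put a vertex-linking sphere on the list. By Proposition~\ref{Pstrong} and Lemma~\ref{Ltwist}, we can list the strongly irreducible Heegaard surfaces of genus at most $g$ up to isotopy. If $M$ is not Haken, every irreducible splitting is strongly irreducible by Casson and Gordon \cite{CG}, and the proof is complete. The remaining splittings are treated in the next section.

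\section{The Haken case}\label{SHaken}

Let $S$ be an irreducible Heegaard surface of genus at most $g$ that is not strongly irreducible. By Scharlemann and Thompson \cite{ST}, there are a non-empty closed two-sided incompressible surface $F\subset M$ and a strongly irreducible Heegaard surface in each component of $M|F$, which form a generalized Heegaard splitting whose amalgamation is $S$. The number and genera of the components of all these surfaces are bounded in terms of $g$. The amalgamation of a generalized Heegaard splitting is well defined up to isotopy and can be constructed algorithmically. For these statements, see \cite[Section 3]{La1}.

Let $F_1$ be a component of $F$. In a closed irreducible atoroidal manifold, the connected two-sided incompressible surfaces of bounded genus can be listed up to isotopy, by Jaco and Oertel \cite{JO}; see also \cite[Theorem 6.12]{La3}. So we can list the possibilities for $F_1$. The components of $M|F_1$ are irreducible and have non-empty boundary, and $F$ has no torus component. Hence Theorem~\ref{Tinc} lists the possibilities for $F-F_1$ up to equivalence in $M|F_1$. For each resulting $F$, Proposition~\ref{Pstrong} lists the Heegaard surfaces in the components of $M|F$. An equivalence in one component does not move the others, and by Lemma~\ref{Ltwist} all these equivalences are realized by isotopies of $M$.

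We have thus listed finitely many systems of surfaces, and one of them is isotopic to the generalized splitting of $S$. We keep the systems that are generalized Heegaard splittings, and amalgamate them. The resulting list contains $S$ up to isotopy. This step may be run whether or not $M$ is Haken, and it completes the proof of Theorem~\ref{Tmain}. \qed

\begin{thebibliography}{99}

\bibitem{CG} A. Casson and C. McA. Gordon, \emph{Reducing Heegaard splittings}, Topology Appl. \textbf{27} (1987), 275--283.

\bibitem{CoG} T. H. Colding and D. Gabai, \emph{Effective finiteness of irreducible Heegaard splittings of non-Haken 3-manifolds}, Duke Math. J. \textbf{167} (2018), 2793--2832.

\bibitem{CGK} T. H. Colding, D. Gabai and D. Ketover, \emph{On the classification of Heegaard splittings}, Duke Math. J. \textbf{167} (2018), 2833--2856.

\bibitem{FO} W. Floyd and U. Oertel, \emph{Incompressible surfaces via branched surfaces}, Topology \textbf{23} (1984), 117--125.

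\bibitem{H1} W. Haken, \emph{Theorie der Normalfl\"achen}, Acta Math. \textbf{105} (1961), 245--375.

\bibitem{H2} W. Haken, \emph{Some results on surfaces in 3-manifolds}, Studies in Modern Topology, Math. Assoc. Amer., 1968, 39--98.

\bibitem{JO} W. Jaco and U. Oertel, \emph{An algorithm to decide if a 3-manifold is a Haken manifold}, Topology \textbf{23} (1984), 195--209.

\bibitem{JR} W. Jaco and J. H. Rubinstein, \emph{0-efficient triangulations of 3-manifolds}, J. Differential Geom. \textbf{65} (2003), 61--168.

\bibitem{JT} W. Jaco and J. L. Tollefson, \emph{Algorithms for the complete decomposition of a closed 3-manifold}, Illinois J. Math. \textbf{39} (1995), 358--406.

\bibitem{Jo} K. Johannson, \emph{Topology and combinatorics of 3-manifolds}, Lecture Notes in Math. \textbf{1599}, Springer, 1995.

\bibitem{Kn} H. Kneser, \emph{Geschlossene Fl\"achen in dreidimensionalen Mannigfaltigkeiten}, Jahresber. Deutsch. Math.-Verein. \textbf{38} (1929), 248--260.

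\bibitem{KO} R. Kobayashi and G. Omori, \emph{An infinite presentation for the twist subgroup of the mapping class group of a compact non-orientable surface}, arXiv:2009.02022.

\bibitem{La1} M. Lackenby, \emph{An algorithm to determine the Heegaard genus of simple 3-manifolds with nonempty boundary}, Algebr. Geom. Topol. \textbf{8} (2008), 911--934.

\bibitem{La2} M. Lackenby, \emph{The crossing number of composite knots}, J. Topol. \textbf{2} (2009), 747--768.

\bibitem{La3} M. Lackenby, \emph{Algorithms in 3-manifold theory}, Surveys in Differential Geometry \textbf{25} (2020), 163--213; arXiv:2002.02179.

\bibitem{Li1} T. Li, \emph{Heegaard surfaces and measured laminations, I: the Waldhausen conjecture}, Invent. Math. \textbf{167} (2007), 135--177.

\bibitem{Li2} T. Li, \emph{An algorithm to determine the Heegaard genus of a 3-manifold}, Geom. Topol. \textbf{15} (2011), 1029--1106.

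\bibitem{Lk1} W. B. R. Lickorish, \emph{A representation of orientable combinatorial 3-manifolds}, Ann. of Math. \textbf{76} (1962), 531--540.

\bibitem{Lk2} W. B. R. Lickorish, \emph{On the homeomorphisms of a non-orientable surface}, Proc. Cambridge Philos. Soc. \textbf{61} (1965), 61--64.

\bibitem{R} J. H. Rubinstein, \emph{Polyhedral minimal surfaces, Heegaard splittings and decision problems for 3-dimensional manifolds}, Geometric Topology (Athens, GA, 1993), Amer. Math. Soc., 1997, 1--20.

\bibitem{ST} M. Scharlemann and A. Thompson, \emph{Thin position for 3-manifolds}, Contemp. Math. \textbf{164} (1994), 231--238.

\bibitem{Sc} S. Schleimer, \emph{The disjoint curve property}, Geom. Topol. \textbf{8} (2004), 77--113.

\bibitem{St} M. Stocking, \emph{Almost normal surfaces in 3-manifolds}, Trans. Amer. Math. Soc. \textbf{352} (2000), 171--207.

\bibitem{W} F. Waldhausen, \emph{Heegaard-Zerlegungen der 3-Sph\"are}, Topology \textbf{7} (1968), 195--203.

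\end{thebibliography}

\end{document}
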